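\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\Z}{{\rm Z}}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Al}{\mathfrak A}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\D}{{\rm D}}
\newcommand{\G}{{\rm G}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Surfaces with $p_g=q=0$ isogenous to a product:\\ a classification by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Unlike a curve, a surface without holomorphic forms need not be rational. Enriques found the first example, and Campedelli and Godeaux found the first ones of general type. Beauville later obtained further examples as free quotients of products of curves.

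A surface is \emph{isogenous to a product} if some finite unramified cover of it is a product $C_1\times C_2$ of curves. If $p_g=q=0$, the degree of this cover is $(g(C_1)-1)(g(C_2)-1)$. So either the surface is $\PP^1\times\PP^1$, or both genera are at least $2$. In the second case there is a unique minimal realisation $(C_1\times C_2)/G$, see \cite{Cat00}. It is called \emph{mixed} if $G$ exchanges the factors, and \emph{unmixed} otherwise.

Bauer, Catanese and Grunewald \cite{BCG} classified these surfaces by a large computer search. We prove their theorem, including the description of the moduli, without any machine computation.

\begin{theo}\label{main}
Let $S\not\cong\PP^1\times\PP^1$ be a smooth projective surface isogenous to a product with $p_g=q=0$, and let $(C_1\times C_2)/G$ be its minimal realisation. Then $G$, the branching types $A,B$ of the two curves and their genera are, up to exchanging the curves, those of a row of the following table. The surfaces of each row form exactly $N$ irreducible connected components of the moduli space $\mathfrak M_{(1,8)}$, each of dimension $D$.
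\begin{center}\rm
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$G$&$|G|$&Type&$A$&$B$&$g(C_1)$&$g(C_2)$&$N$&$D$\\ \hline
$\Al_5$&60&unmixed&$[3^4]$&$[2,5,5]$&21&4&1&1\\
$\Al_5$&60&unmixed&$[2^3,3]$&$[5^3]$&6&13&1&1\\
$\Al_5$&60&unmixed&$[2^5]$&$[3,3,5]$&16&5&1&2\\
$\Sy_4\times\Z_2$&48&unmixed&$[2^6]$&$[2,4,6]$&25&3&1&3\\
$\G(32)$&32&unmixed&$[2^3,4]$&$[2^2,4^2]$&5&9&1&2\\
$\Z_5^2$&25&unmixed&$[5^3]$&$[5^3]$&6&6&1&0\\
$\Sy_4$&24&unmixed&$[2^6]$&$[3,4,4]$&13&3&1&3\\
$\G(16)$&16&unmixed&$[2^2,4^2]$&$[2^2,4^2]$&5&5&1&2\\
$\D_4\times\Z_2$&16&unmixed&$[2^6]$&$[2^3,4]$&9&3&1&4\\
$\Z_2^4$&16&unmixed&$[2^5]$&$[2^5]$&5&5&1&4\\
$\Z_3^2$&9&unmixed&$[3^4]$&$[3^4]$&4&4&1&2\\
$\Z_2^3$&8&unmixed&$[2^6]$&$[2^5]$&5&3&1&5\\
$\G(64)$&64&mixed&$[2^5]$&$[2^5]$&9&9&1&2\\
$\G(256,1)$&256&mixed&$[4^3]$&$[4^3]$&17&17&3&0\\
$\G(256,2)$&256&mixed&$[4^3]$&$[4^3]$&17&17&1&0\\ \hline
\end{tabular}
\end{center}
Exponents in a type denote repetition, $\D_n$ is dihedral of order $2n$, and the groups $\G(\cdot)$ are described in Section \ref{models}.
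\end{theo}

The table in the arXiv version of \cite{BCG} needs four corrections, which we have made.
\begin{itemize}
\item Its genus columns contain $g(C_i)-1$.
\item The third $\Al_5$-family has a curve with five branch points, so its dimension is $2$.
\item The two classes counted for $\Z_5^2$ give the same surface with its factors exchanged \cite{GJT,BCF}. We recover both counts.
\item The family with group $\G(64)$ is missing. It was discovered by Frapporti \cite{Fra}, again by computer.
\end{itemize}

The proof in \cite{BCG} takes the pairs of types one at a time and searches the groups of the corresponding order. Among these are the $10494213$ groups of order $512$ and the $1090235$ groups of order $768$. The components are also counted by machine. The authors remark that the computations could be replaced by a much longer argument, but we know of no such proof in the literature.

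We sort the cases by the primes dividing $|G|$. Two consequences of $p_g=q=0$ then do most of the work for odd primes: a free action cannot descend to a proper quotient of $G$, and no irreducible representation occurs in $H^1$ of both curves. For $2$-groups we compare with the plane crystallographic groups $\T(2,4,4)$ and $\T(2^4)$, whose rotations fall into very few conjugacy classes. The group differs from a quotient of these by a kernel which is usually too small to separate the stabilisers on the two curves. The mixed and unmixed cases are treated together. Apart from the general theory of \cite{Cat00,Cat03}, we use only the classical facts listed in Section \ref{terms}.

Some pieces have earlier sources. The abelian unmixed case was settled by hand in \cite{BC}, and several nonabelian families were studied by Pardini \cite{Par}. The use of simple quotients for the type $[2,3,7]$, and of inclusions between triangle groups, is taken from \cite{BCG}. The divisibility in Proposition \ref{num} and Lemma \ref{rep} are familiar for product-quotient surfaces, cf.\ \cite{BCGP,BP}. The seven cyclic relations in Section \ref{m256} were connected with mixed Beauville surfaces by Barker, Boston, Peyerimhoff and Vdovina \cite{BBPV}.

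Sections \ref{prel} and \ref{basics} set up the algebraic problem. Sections \ref{odd} and \ref{two} find the groups acting on the curves. Section \ref{moduli} proves existence and counts the components, and Section \ref{models} matches our groups with those of \cite{BCG}.

\section{Combinatorial preliminaries}\label{prel}

\subsection{Group theoretic terminology}\label{terms}

A \emph{(spherical) system} of a finite group $H$ is a tuple $T=[h_1,\dots,h_r]$ of nontrivial elements which generate $H$ and have product $1$. Its \emph{type} is the unordered list of the orders $m_i$ of its entries. Thus $H$ is a quotient of the polygonal group $\T(m_1,\dots,m_r)$. Recall that $\T(l,m,n)$ is solvable if $1/l+1/m+1/n\ge1$, except for $\T(2,3,5)=\Al_5$. We write $\Sigma(T)$ for the union of the conjugates of the groups $\gen{h_i}$. We put $x^y=y^{-1}xy$ and denote conjugacy by $\sim$.

The braid group acts on systems through the moves $(h_i,h_{i+1})\mapsto(h_ih_{i+1}h_i^{-1},h_i)$. Braids can reorder the conjugacy classes of the entries, bring any two entries side by side without changing them, and conjugate the whole system. We also use two further facts.
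\begin{itemize}
\item[(B1)] If $H'$ is central of exponent $2$, the full twist of the strands $i,j$ multiplies both $h_i$ and $h_j$ by $[h_i,h_j]$ and fixes the other entries.
\item[(B2)] The systems of $\Sy_n$ consisting of $r$ transpositions form one braid orbit \cite{Cle}. By the Hurwitz formula they exist only if $r\ge 2n-2$.
\end{itemize}
From finite group theory we need Burnside's $p^aq^b$-theorem and the following.
\begin{itemize}
\item[(G1)] The nonabelian simple groups of order $\le14112$ with no prime divisor $>7$ are $\Al_5$, $\Al_6$, $\Al_7$, ${\rm PSL}_2(7)$, ${\rm PSL}_2(8)$ and ${\rm PSU}_3(3)$, the last of order $84\cdot72$. The Schur multipliers of $\Al_5$, ${\rm PSL}_2(7)$, ${\rm PSL}_2(8)$ have orders $2,2,1$. See \cite{Atlas}, also for the conjugacy classes of these groups and of ${\rm Aut}(\Al_6)$.
\item[(G2)] If a perfect group acts trivially on the factors of an invariant normal series of a group, then it acts trivially on the group.
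\item[(G3)] If $Q$ is solvable and $O_{p'}(Q)=1$, then $O_p(Q)$ contains its centraliser.
\item[(G4)] For odd $p$, a $p$-group which is a product of two cyclic groups is metacyclic, and its elements of order $\le p$ form a subgroup \cite[III.10, III.11]{Hup}.
\item[(G5)] A nonabelian $2$-group with abelianisation of order $4$ is dihedral, semidihedral or generalised quaternion \cite[III.11.9]{Hup}. In particular its derived group is cyclic.
\item[(G6)] A $2$-group $H=\gen{x,y}$ with $H'\subset H^4$ equals $\gen x\gen y$ \cite[Chapter 2]{DDMS}.
\end{itemize}
Finally, let $N$ be an elementary abelian normal $2$-subgroup which is a free module for an involution $x$. Then all involutions in $xN$ are conjugate.

\subsection{Tuples}

For $A=[m_1,\dots,m_r]$ put $\Theta(A)=-2+\sum(1-1/m_i)$ and $\alpha(A)=2/\Theta(A)$. Let $\mathcal N$ be the set of types for which $\alpha(A)$ is a positive integer divisible by every $m_i$.

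\begin{prop}
The set $\mathcal N$ consists of the following types, with $\alpha$ as subscript:
\[
\begin{array}{llllll}
[2,3,7]_{84}&[2,3,8]_{48}&[2,3,9]_{36}&[2,3,10]_{30}&[2,3,12]_{24}&[2,3,18]_{18}\\
{}[2,4,5]_{40}&[2,4,6]_{24}&[2,4,8]_{16}&[2,4,12]_{12}&[2,5,5]_{20}&[2,5,10]_{10}\\
{}[2,6,6]_{12}&[2,8,8]_{8}&[3,3,4]_{24}&[3,3,5]_{15}&[3,3,6]_{12}&[3,3,9]_{9}\\
{}[3,4,4]_{12}&[3,6,6]_{6}&[4^3]_{8}&[5^3]_{5}&[2^3,3]_{12}&[2^3,4]_{8}\\
{}[2^3,6]_{6}&[2^2,3^2]_{6}&[2^2,4^2]_{4}&[3^4]_{3}&[2^5]_{4}&[2^6]_{2}.
\end{array}
\]
\end{prop}
\begin{proof}
Let $m_r$ be the largest entry. From $0<\Theta\le2/m_r\le 1$ we get $3\le r\le6$. Moreover $3/m_r\ge\Theta+1/m_r\ge\max(1/6,(r-3)/2)$, so $m_r\le18,6,3,2$ for $r=3,4,5,6$. What remains is a divisibility test on the last entry. For instance $\alpha([2,3,n])=12n/(n-6)$, so $n-6$ must divide $12$.
\end{proof}

\section{Basics on surfaces isogenous to a product}\label{basics}

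We recall the dictionary of \cite{Cat00,Cat03}, see also \cite{BC}. Let $S=(C_1\times C_2)/G$ be a minimal realisation with $q(S)=0$. Let $H\subset G$ be the subgroup preserving the factors, and put $\epsilon=[G:H]$. The group $H$ acts faithfully on each $C_i$ with quotient $\PP^1$. The monodromy gives systems $T_1,T_2$ of $H$, of types $A,B$. The set $\Sigma_i=\Sigma(T_i)$ consists of the elements with a fixed point on $C_i$, so
\begin{equation}\label{disj}
\Sigma_1\cap\Sigma_2=\{1\}.
\end{equation}
In the mixed case we choose $g\in G\setminus H$ and put $\varphi(h)=h^g$. Then we may take $T_2=\varphi(T_1)$. The action is free if and only if (\ref{disj}) holds and $G\setminus H$ contains no involution. The extension $G$ is described by $\varphi$ and $\tau=g^2$, subject only to the conditions that $\varphi(\tau)=\tau$ and that $\varphi^2$ is conjugation by $\tau$.

Conversely, all such data with $\Theta(A),\Theta(B)>0$ come from surfaces. Consider the data $(G,T_1,T_2)$, respectively $(G,H,T_1)$, up to isomorphism, braids and exchange of $T_1$ with $T_2$. The classes correspond bijectively to the connected components of the moduli space formed by these surfaces, and the components are irreducible. If $r,s$ are the lengths of $T_1,T_2$, the dimension is $r+s-6$ in the unmixed case and $r-3$ in the mixed case. Finally, $p_g(S)=0$ is equivalent to $|G|=(g(C_1)-1)(g(C_2)-1)$, which we assume from now on.

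\begin{prop}\label{num}
We have $A,B\in\mathcal N$. With $a=\alpha(A)$ and $b=\alpha(B)$,
\[ |H|=\epsilon ab,\qquad g(C_1)=\epsilon b+1,\qquad g(C_2)=\epsilon a+1 .\]
In the mixed case $A=B$ and $a$ is even.
\end{prop}
\begin{proof}
The equalities follow from the Hurwitz formula. In the unmixed case an entry of $T_1$ generates a group acting freely on $C_2$, so its order divides $g(C_2)-1=a$.

In the mixed case $|G|=(2a)^2$ is even, so $a$ is an integer. If $p^k$ divides $m_i$, a Sylow $p$-subgroup of $H$ contains two cyclic groups of order $p^k$ meeting trivially. Hence $p^{2k}\mid2a^2$ and $p^k\mid a$. If $a$ were odd, $H$ would have twice odd order, and so a subgroup of index $2$, although it is generated by elements of odd order.
\end{proof}

\begin{lemma}\label{key}
Let $p$ be a prime, odd in the mixed case, and let $N\ne1,G$ be a normal $p$-subgroup of $G$. Then each $\Sigma_i$ contains a $p$-element outside $N$. In particular, for odd $p$, a nontrivial Sylow $p$-subgroup of $H$ is normal only if it equals $G$.
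\end{lemma}
\begin{proof}
Suppose not. We claim that $G/N$ acts freely on $C_1/N\times C_2/N$. Let an element of prime order $\ell$ have a fixed point. If it lies outside $H/N$, it lifts to an involution in $G\setminus H$. Otherwise it lifts to $\ell$-elements $h_i\in\Sigma_i$, and $\ell\neq p$ by our assumption. Then $\gen{h_1}$ and $\gen{h_2}$ are Sylow subgroups of $\gen{h_1}N$, hence conjugate. Both conclusions are impossible.

The quotient surface has $q=0$, hence $\chi\ge1$. So the genera $g_i'$ of $C_i/N$ satisfy $(g_1'-1)(g_2'-1)\ge|G|/|N|>1$. Thus $g_i'\ge2$, and the Hurwitz formula gives $(g_1'-1)(g_2'-1)\le|G|/|N|^2$, a contradiction.
\end{proof}

\begin{lemma}\label{rep}
In the unmixed case, let $W$ be a nontrivial irreducible complex representation of $G$. Then one of the two systems satisfies
\[\textstyle\sum_j{\rm codim}\,W^{h_j}=2\dim W .\]
In particular, in a quotient $\Sy_4$ of $G$ one of the systems has just three nontrivial images: a $3$-cycle, a $4$-cycle and another odd permutation.
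\end{lemma}
\begin{proof}
The left side minus the right side is the multiplicity of $W$ in $H^1(C_i,\mathbb C)$, as one sees by lifting a cell decomposition of $\PP^1$. Since $b_2(S)=2$, we have $(H^1(C_1)\otimes H^1(C_2))^G=0$. Both factors are self-dual, so they have no common constituent. For the last statement let $W$ be the rotation representation of $\Sy_4$, where all nonzero codimensions equal $2$.
\end{proof}

\section{The case of an odd prime, classification of the groups}\label{odd}

\begin{prop}
If $H$ is not a $2$-group, then $S$ is unmixed and $G$ is $\Al_5$, $\Z_5^2$, $\Z_3^2$, $\Sy_4$ or $\Sy_4\times\Z_2$, with types as in Theorem \ref{main}.
\end{prop}

The proof occupies this section. The six types with $5\mid\alpha$ fit into the following chains of polygonal groups, where the subscripts are indices:
\begin{equation}\label{chain}
[2,4,5]\supset_2[2,5,5],\qquad[2,5,10]\supset_2[5^3],\qquad[2,3,10]\supset_2[3,3,5]\supset_3[5^3].
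\end{equation}
Killing the elements of order $5$ shows that these chains contain all normal subgroups of index prime to $5$. Of the six groups, only $\T(5^3)$ has noncyclic abelianisation. This is $\Z_5^2$, and $\T(3,3,5)$ acts irreducibly on it.

\subsection{The case: $7$ divides $|H|$}

We may assume $A=[2,3,7]$, so $H$ is perfect. By (G1) a simple quotient $H/N$ is ${\rm PSL}_2(7)$, ${\rm PSL}_2(8)$ or $\Al_7$, with $|N|=\epsilon b/2$, $\epsilon b/6$ or $1$ respectively. If $8$ divides $|N|$, then $B=[2,3,8]$ or $[2,4,8]$. Since $H/N$ has no element of order $8$, it would be solvable.

So the chief factors of $H$ in $N$ have prime order or order $4$ or $9$. Their automorphism groups are solvable, and $N$ is central by (G2). Hence $H$ is ${\rm PSL}_2(7)$, ${\rm SL}_2(7)$, ${\rm PSL}_2(8)$ or $\Al_7$, with $b=2,4,6,30$. Each of these groups has one class of involutions, and both types have an even entry. This contradicts (\ref{disj}).

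\subsection{The case: $H$ is not solvable}

By Burnside's theorem $15$ divides $|H|$, say $5\mid a$. In the mixed case $a=30$, so always $|H|\le1920$. Let $R$ be the solvable radical. Then $Q=H/R$ lies between $L$ and ${\rm Aut}(L)$, where $L=\Al_5$ or $\Al_6$. As $Q$ is not solvable and has no element of order $9$ or $12$, we have $9\nmid b$ and $B\neq[2,3,12]$.

Suppose $L=\Al_6$. Then $3\nmid|R|$, $3\mid b$, and $A=[2,3,10]$ or $[3,3,5]$. In the first case $Q$ has an element of order $10$, which fuses the two classes of subgroups of order $3$. In the second case $Q=\Al_6$ is generated by two elements of order $3$. These lie in different classes, since two $3$-cycles cannot generate $\Al_6$ and an automorphism exchanges the classes. Either way $\Sigma_1$ contains all elements of order $3$, contradicting (\ref{disj}).

So $Q=\Al_5$ or $\Sy_5$, which also excludes $B=[2,3,8]$ and $[3,3,4]$. If $64$ divides $|H|$, the only pair left is $[2,4,5]$, $[2,4,6]$, and then $Q=\Sy_5$ and $|R|=8$. Hence in every case the chief factors in $R$ have prime order or order $4$ or $8$. By (G2) the last term $E$ of the derived series of $H$ centralises $R$. Therefore $E=\Al_5$ or ${\rm SL}_2(5)$.

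The order of $H/E$ is prime to $5$. Otherwise $5\mid b$, and one of the types is $[2,3,10]$ or $[3,3,5]$. By (\ref{chain}) a solvable group of such a type has order dividing $6$ or divisible by $25$, whereas $125\nmid|H|$. Now (\ref{chain}) leaves three possibilities.

\emph{(a) $H\neq E$ and $A=[2,4,5]$.} Then $E$ has a system of type $[2,5,5]$, so $E=\Al_5$, because the involution of ${\rm SL}_2(5)$ is central. Thus $b=3$. But $\T(3^4)$ has no quotient $\Z_2$.

\emph{(b) $H\ne E$ and $T_1=[x,y,w]$ has type $[2,3,10]$ or $[2,5,10]$.} Here $H/E=\Z_2$ or $\Sy_3$, and $x$ and $u=w^5$ lie outside the subgroup $H^+$ of index $2$. In $Q$ the element $w$ has order $5$. Hence $u\in R$, $Q=\Al_5$ and $H=ER$. Write $x=er$ accordingly. If $E={\rm SL}_2(5)$, then $e$, and hence $r$, has order $4$. This is impossible, since $Z(E)\times\gen u$ is a Sylow subgroup of $R$. So $H=\Al_5\times R$. Every $2$-element outside $H^+$ is now conjugate to $x$ or $u$, and $\Sigma_2$ contains such an element.

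\emph{(c) $H=E$, or $A=[3,3,5]$ and $H/E=\Z_3$.} There is one class of involutions, so one of $a,b$ is odd and $S$ is unmixed. Lemma \ref{key} with $p=2$ gives $E=\Al_5$. If $H=\Al_5\times\Z_3$, then $b=12$ and $B=[2,6,6]$ or $[3,3,6]$, and the image of $T_2$ in $\Al_5$ generates a solvable group. So $G=\Al_5$. The types with entries in $\{2,3,5\}$, with $ab=60$ and with $a$ or $b$ odd, are those of the first three rows.

\subsection{The case: $H$ is solvable and $5$ divides $|H|$}

We first fix notation for this and the next subsection. Let $H$ be solvable with an elementary abelian Sylow $p$-subgroup $P$. By (G3),
\[Q=H/O_{p'}(H)=P\rtimes K,\qquad K\subset{\rm GL}(P),\quad p\nmid|K|.\]
An entry of order divisible by $p$ has a power spanning a line of $P$, and the image of the entry in $K$ fixes this line pointwise. We say that the system \emph{uses} this line and its $K$-conjugates. By (\ref{disj}) and Sylow's theorem, no line is used by both systems.

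Now let $p=5$ and $5\mid a$. Suppose first that $5\mid b$, so that $P=\Z_5^2$. The kernel of $\T(A)\to K$ maps onto $P$, so it is $\T(5^3)$. Hence $K=1,\Z_2,\Z_3,\Sy_3$, and accordingly $A=B=[5^3]$, $[2,5,10]$, $[3,3,5]$, $[2,3,10]$. In the second and fourth cases both systems use the fixed line of an involution of $K$. In the third case $|H|=225$ and $P$ is normal, against Lemma \ref{key}. The first case gives $G=\Z_5^2$.

Suppose next that $5\nmid b$. Then $1\ne K\subset\Z_4$, so $A$ has two even entries prime to $5$. Hence $T_1=[x,y,w]$ has type $[2,4,5]$ and $Q=\D_5$. At least four entries of $T_2$ map to reflections. The group $N=O_{5'}(H)$ has order $4b$. It is generated by five conjugates of $y^2$ with product $1$, and $\D_5$ permutes their classes in $N/N'$ as the vertices of a pentagon. So $N/N'$ is the irreducible module $\F_2^5/\gen{(1,\dots,1)}$. It follows that $b=4$ or $B=[2^3,4]$.

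If $b=4$, then $N$ is a free module for $x$. All involutions outside $N$ are then conjugate to $x$, contradicting (\ref{disj}). If $B=[2^3,4]$, then $N$ is extraspecial of order $32$, so it has $10$ or $18$ noncentral involutions. The number is a multiple of $5$, so it is $10$, and all of them are conjugate to $y^2$. Therefore the entries of $T_2$ have their squares in $N'$. This makes $H/N'$ a quotient of $\T(2^4)=\mathbb Z^2\rtimes\{\pm1\}$, which is absurd.

\subsection{The case: $|H|=2^i3^j$ with $j\ge2$}

Put $O=O_2(H)$ and $Q=H/O$. By (\ref{disj}) and the list $\mathcal N$, a Sylow $3$-subgroup $P$ is a product of two cyclic groups, hence metacyclic. It is normal in $Q$. Indeed, $Q/O_3(Q)$ acts faithfully on the Frattini quotient of $O_3(Q)$ by (G3). If its order were divisible by $3$, it would contain ${\rm SL}_2(3)$. Then $Q$ would have a section $\Z_3^2\rtimes{\rm SL}_2(3)$, whose Sylow $3$-subgroup is not metacyclic.

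If $9\mid a$, then $A=[2,3,9]$, $[2,3,18]$ or $[3,3,9]$. In each case $P$ is the normal closure in $Q$ of the entries of order $3$. So $P$ has exponent $3$ by (G4), a contradiction. Likewise $9\nmid b$. Therefore $3$ divides both $a$ and $b$, and $P=\Z_3^2$. We make three remarks.
\begin{itemize}
\item The $2$-group $K$ is not transitive on the four lines. So it lies in a monomial subgroup $\D_4$ of ${\rm GL}_2(3)$.
\item By Lemma \ref{key}, $O_3(H)=C_P(O)$ differs from $P$ unless $G=P$. It is nontrivial if $|O|\le8$.
\item Given a quotient $\Sy_3$ of $Q$, a system uses a line surviving in it, unless its type is $[2^3,6]$ and all four entries map to transpositions. This follows from (B2).
\end{itemize}

\emph{$K=1$.} Each system uses two lines, each for at least two entries. So $A=B=[3^4]$ and $G=\Z_3^2$.

\emph{$K=\{\pm1\}$.} Each system uses two lines and has two further entries outside $P$. So $A=B=[2^2,3^2]$ and $|O|=2\epsilon$. By the second remark $\epsilon=2$ and $O_3(H)$ is a line. This line is $\varphi$-invariant, so neither system uses it. But all four lines are used.

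\emph{$K$ is generated by a reflection.} Here $Q=\Z_3\times\Sy_3$. In each system, the lines of at least two entries survive in $\Z_3$, and the line of some entry survives in $\Sy_3$. So one system uses the two eigenlines and has type $[3,6,6]$. The other uses the remaining lines and has type $[2^2,3^2]$. Then $|O|=2$, against the second remark.

\emph{$K=\Z_2^2$.} The group $Q=\Sy_3\times\Sy_3$ is not dihedral and has no element of order $4$. So the types are among $[2,6,6]$, $[2^3,3]$, $[2^3,6]$. Then $|O|\le8$, and $O_3(H)$ is an eigenline. In the mixed case $\varphi$ would preserve all three orbits of lines, which is impossible. In the unmixed case $H/O_3(H)$ has a quotient $\Sy_4$ by the lemma below. This contradicts Lemma \ref{rep}, since no entry has order divisible by $4$.

\emph{$K=\Z_4$ or $\D_4$.} Now $P$ is irreducible, so $|O|\ge16$ and $|H|\ge144|K|$. A quotient $\Z_4$ forces $a=b=12$, which is too small. A quotient $\D_4$ forces $a,b\le24$, so $\epsilon=2$ and $O=\Z_2^4$. Exactly two lines of $P$ have nonzero fixed vectors on $O$. Hence $\varphi$ preserves both orbits of lines, which is again impossible.

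\begin{lemma}\label{s4}
A group $E$ with $E/O_2(E)=\Sy_3$ and $O_3(E)=1$ has a quotient $\Sy_4$.
\end{lemma}
\begin{proof}
An element of order $3$ acts nontrivially on the Frattini quotient of $O_2(E)$. The two-dimensional simple $\F_2\Sy_3$-module is projective, so it is a quotient of this module, and the resulting extension splits.
\end{proof}

\subsection{The case: $|H|=2^i\cdot3$}\label{cube}

Say $3\mid a$. Then $S$ is unmixed, $T_2$ consists of $2$-elements, and $H/O_2(H)=\Sy_3$. By Lemmas \ref{key} and \ref{s4} there is a quotient $H/N=\Sy_4$. Call an element \emph{odd} if its image there is odd. By (B2), $T_2$ has at least four odd entries, and if it has length four then some entry maps to a $4$-cycle. In particular $B$ is $[2^3,4]$, $[2^2,4^2]$, $[2^5]$ or $[2^6]$, and $T_2$ contains an odd involution. By Lemma \ref{rep}, $A$ is $[2,3,8]$, $[2,4,6]$, $[2,4,12]$ or $[3,4,4]$.

If $N=1$ we obtain the row of $\Sy_4$. Otherwise let $N/N_1$ be a chief factor, of order $2$ or $4$, and put $\bar H=H/N_1$. If the order is $2$, then $\bar H$ is ${\rm GL}_2(3)$ or $\Sy_4\times\Z_2$, because the other two central extensions of $\Sy_4$ have no odd involutions. If it is $4$, then $O_2(\bar H)$ has order $16$ and a fixed point free automorphism of order $3$. It is abelian by (G5), and $\bar H=\Z_4^2\rtimes\Sy_3$ or $\Z_2^4\rtimes\Sy_3$.

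\emph{(a) $\bar H={\rm GL}_2(3)$ or $\Z_4^2\rtimes\Sy_3$.} In both groups all lifts of $4$-cycles have order $8$, and all lifts of double transpositions have order $4$. Hence $A=[2,3,8]$, $T_2$ consists of six odd involutions, and $|H|=96$. For ${\rm GL}_2(3)$, a faithful two-dimensional representation has codimension sums $5$ and $6$, against Lemma \ref{rep}. In $\Z_4^2\rtimes\Sy_3$ all odd involutions are conjugate, against (\ref{disj}).

\emph{(b) $\bar H=\Z_2^4\rtimes\Sy_3$.} Its elements have order at most $4$, so $A=[3,4,4]$, $H=\bar H$ and $B=[2^3,4]$. The square of an odd element lies in one of the three normal four-groups. So in a suitable quotient $\Sy_4$ the system $T_2$ becomes four transpositions, against (B2).

\emph{(c) $\bar H=\Sy_4\times\Z_2$.} The abelianisation is not cyclic, so $T_1=[x,y,w]$ has type $[2,4,6]$ or $[2,4,12]$, and $N$ is the normal closure of $u=w^3$. Identify $\bar H$ with the symmetry group of the cube in such a way that $x$ becomes a rotation. Then $u$ maps to $-1$, and the codimensions for $x,y,w$ are $2,3,3$. By Lemma \ref{rep}, those for $T_2$ add up to $6$. If $N_1=1$ we obtain the row of $\Sy_4\times\Z_2$, and $T_2$ consists of six reflections.

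Suppose $N_1\neq1$. At least two entries of $T_2$ map to odd reflections, that is, to conjugates of $-x$. One of them is an involution, as otherwise $T_2$ would give four transpositions. So $xuN_1$ contains an involution. If $b=8$, the three involutions of $T_2$ generate $H$, so one of them maps to a conjugate of $x$. In that case (\ref{disj}) shows that the involutions in $xN_1$ are not all conjugate.

If $A=[2,4,12]$, then $b=8$ and $N=\gen u\cong\Z_4$. As $xu^{\pm1}$ is an involution, $x$ inverts $u$. So $x\sim xu^2$, a contradiction. If $A=[2,4,6]$, then $|N_1|=b/2$. The group $N_1$ cannot be a chief factor of order $4$, since it would be a free module for $x$. So it contains a normal subgroup $N_2$ of $H$ with index $2$. Modulo $N_2$ we have $(xu)^2=1$, so the involution $u$ commutes with $x$ and $w$ and is central. This contradicts $|N/N_2|=4$. \qed

\section{The case of $2$-groups, classification of the groups}\label{two}

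\begin{prop}
Let $H$ be a $2$-group. In the unmixed case $G$ is $\Z_2^3$, $\Z_2^4$, $\D_4\times\Z_2$, $\G(16)$ or $\G(32)$, with types as in Theorem \ref{main}. In the mixed case either $H=\D_4\times\Z_2^2$ and $A=[2^5]$, or $H$ is the group $H_0$ of Section \ref{444} and $A=[4^3]$.
\end{prop}

There are seven possible types. In each subsection we assume that the types treated earlier occur neither as $A$ nor as $B$.

Put $\Phi_1=H$ and $\Phi_{i+1}=[\Phi_i,H]\Phi_i^2$. Thus $\Phi=\Phi_2$ is the Frattini subgroup and $\Phi'\subset\Phi_4$. Let $V=H/\Phi$ and $d=\dim V$. Squaring induces a quadratic map $q\colon V\to\Phi/\Phi_3$, whose polar form is the commutator. Elements generating $\Phi_i$ modulo $\Phi_{i+1}$ have normal closure $\Phi_i$.

\begin{lemma}\label{small}
\begin{itemize}
\item[\rm(i)] $H$ is not cyclic and $|H/H'|\ge8$. In particular, $d\ge3$ if $H$ is generated by involutions.
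\item[\rm(ii)] $\Phi$ centralises every normal subgroup of order $4$. A normal subgroup $M\subset\Phi$ of order $\le8$ is abelian. If such an $M$ is the normal closure of an involution $m$, every element with normal closure $M$ is conjugate to $m$.
\item[\rm(iii)] In the mixed case, a characteristic subgroup of order $\le4$ which meets $\Sigma_1$ nontrivially is a central four-group.
\end{itemize}
\end{lemma}
\begin{proof}
(i) A cyclic group has only one involution. In $\Z_2^2$ and in the groups of (G5), two elements of the same nontrivial coset of $\Phi$ generate conjugate subgroups, and each system meets two of the three nontrivial cosets.

(ii) A $2$-group acts on a group of order $4$ through a group of order $\le2$. This gives the first two claims. The class of $m$ spans $M$, has $2$-power size, and lies in $m[M,H]$, which has $|M|/2\le4$ elements. So it equals $M\setminus[M,H]$.

(iii) Otherwise each class of involutions in the subgroup is $\varphi$-invariant.
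\end{proof}

\begin{lemma}\label{eucl}
Let $H=\gen{x,y}$ and $xyw=1$. Let $M$ be the normal closure of $x^2,y^4,w^4$.
\begin{itemize}
\item[\rm(i)] Every element of $y\Phi$ is conjugate to an element of $y^{\pm1}M$, and likewise for $w$.
\item[\rm(ii)] If $x^2=y^4=1$, then $H=K\rtimes\gen y$, where $K$ is the normal closure of $x$, and $M\subset H'$. Moreover $H'$ is cyclic or $|H/M|\ge32$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) $H/M$ is a quotient of $\T(2,4,4)=\mathbb Z[i]\rtimes\gen i$. The elements over $y\Phi\cup w\Phi$ are the quarter turns, and each of these is conjugate to $y^{\pm1}$ or $w^{\pm1}$.

(ii) We have $H/H'=\Z_2\times\Z_4$, whence the first claims. The Frattini quotient of $K$ is a module $\F_2[y]/(1+y)^k$. If $k\le2$, then $K=\gen{x,x^y}$ and $H'=\gen{xx^y}$. If $k\ge3$, then $H$ has the quotient $\F_2[y]/(1+y)^3\rtimes\gen y$, of order $32$ and exponent $4$.
\end{proof}

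\subsection{The case: $A=[2,4,8]$ or $[2,8,8]$}

If $[2,4,8]$ occurs, we take it as $A$. Let $T_1=[x,y,w]$, and let $M$ be as in Lemma \ref{eucl}. It is generated by involutions. For $A=[2,4,8]$ the lemma gives $|M|=2$ or $|M|\le|H|/32$. Since $d=2$, the type $B$ is a triple or $[2^2,4^2]$, and $|H|\ge32$. For $A=[2,8,8]$ we have $|M|\le|H|/16$: otherwise $H/M=\Z_2\times\Z_4$, and (G6) would give $|H|\le16$.

If $B=[2^2,4^2]$, these bounds give $|M|=2$. Some entry of $T_2$ lies in $y\Phi\cup w\Phi$. Its square is conjugate to $y^{\pm2}$ or $w^{\pm2}$, against (\ref{disj}).

If $B$ is a triple, then $|M|\le16$, with equality only for $A=[2,4,8]$. Some entry of $T_2$ lies in $w\Phi$, so $wm\in\Sigma_2$ for some $m\in M$. Modulo $M'$ we have
\[(wm)^4\equiv w^4\,m^{(1+w)^3}.\]
The operator $(1+w)^3$ vanishes on $M/M'$ unless $M=\Z_2^4$ and $w$ acts as one Jordan block. In that event $w^4$ would be the only nonzero fixed vector, hence central, and could not have normal closure $M$. So $(wm)^4\in w^4M'$. If $M'\ne1$, Lemma \ref{small}(ii) gives $|M|=16$ and $|Z(M)|=4$. Then $|M'|=2$ and $w^4\notin Z(M)$. In all cases $(wm)^4\sim w^4$, against (\ref{disj}).

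\subsection{The case: $A=[4^3]$}\label{444}

The kernel of $\T(4^3)\to\Z_2^2$ is $\T(2^6)$. Let $H_0=\T(4^3)/\T(2^6)'$, a group of order $128$ with a system $[x_1,x_2,x_3]$. Its Frattini subgroup is $\Z_2^5$, which we write additively when convenient. It is generated by $s_i=x_i^2$ and their conjugates $s_i+t_i$, with
\begin{equation}\label{H0}
t_1+t_2+t_3=0,\qquad[x_j,s_i]=t_i\quad(j\neq i).
\end{equation}
The centre is $Z=\gen{t_1,t_2}=\Phi_3(H_0)$.

The system $T_1$ makes $H/\Phi_4$ a quotient of $H_0$, and $|H|\le128$. If $|\Phi_3/\Phi_4|=4$, the kernel misses the centre, so $H=H_0$ and $S$ is mixed. If $\Phi_3=1$, all elements of $x_i\Phi$ have square $s_i$, against (\ref{disj}).

It remains to exclude $|\Phi_3/\Phi_4|=2$, where we may assume that $t_1$ lies in the kernel. By (\ref{H0}) the kernel is contained in $\gen{s_1}Z$. Hence $|\Phi_3|\le8$, with equality only if $S$ is mixed and $s_1\in\Phi_3$.

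Let $|\Phi_3|\le4$. For $j=2,3$ the coset $s_j\Phi_3$ is one conjugacy class. Otherwise $|\Phi_3|=4$ and $s_j$ has exactly two conjugates. Their product would be a central involution with normal closure $\Phi_3$, which is absurd. Now $T_2$ has an entry in $x_2\Phi\cup x_3\Phi$, and its square lies in $\Sigma_1\setminus\{1\}$.

Let $|\Phi_3|=8$. If $s_1\notin\Phi_4$, then $\varphi(s_1)\sim s_1$ by Lemma \ref{small}(ii). If $s_1\in\Phi_4$, then $s_1$ is central by Lemma \ref{small}(iii). By Lemma \ref{eucl}(i), the entry of $T_2$ in $x_2\Phi$ then has its square conjugate to $s_2$. Both conclusions contradict (\ref{disj}).

\subsection{The case: $A=[2^3,4]$}\label{2224}

Let $T_1=[x_1,x_2,x_3,y]$. Here $d=3$. The even words in the $x_i$ form a subgroup $L$ of index $2$, generated by $u=x_1x_2$ and $v=x_1x_3$. The entries of $T_1$ occupy the four cosets of $\Phi$ outside $L$. Since $y^{-2}=uv^{-1}u^{-1}v$, the normal closure of $y^2$ is $M=L'$. The group $H/M$ is a quotient of $\T(2^4)=\mathbb Z^2\rtimes\{\pm1\}$. So modulo $M$, every element outside $L$ is conjugate to an entry of $T_1$. If $|L/M|=4$, then $M$ is cyclic by (G5), hence of order $2$. Therefore $|H|=16$ or $|H/M|\ge16$. Put $c_{ij}=(x_ix_j)^2$.

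\subsubsection{$B=[2^3,4]$}
Here $|H|=64$ or $128$, and $|M|\le8$. Let $L^*,M^*,y_*$ be the corresponding objects for $T_2$. If $L=L^*$, then $M=M^*$, and $y^2\sim y_*^2$ by Lemma \ref{small}(ii). So $L\neq L^*$, and two entries of $T_2$ lie in $L$ and generate it. As $|L/M|\ge8$, one of them is $y_*$. Likewise $y\in L^*$. After renumbering the $x_i$ by braids, the involutions of $T_2$ lie in $x_1\Phi$, $x_2\Phi$, $x_1x_3\Phi$, and $y_*\in x_2x_3\Phi$. We contradict (\ref{disj}) by showing that all involutions in $x_1\Phi$ are conjugate.

Modulo $\Phi_3$ we have $c_{13}\equiv1$, $y_*^2\equiv c_{23}$ and $y^2\equiv c_{12}c_{23}$. So $\Phi$ is the normal closure of two involutions, and $\Phi/\Phi_4$ is elementary abelian. In this quotient $x_i$ and $x_j$ fix $c_{ij}$. As $y$ fixes $y^2$, we get $[c_{12},x_3]\equiv[c_{23},x_1]$. Hence $t=[y_*^2,x_1]$ generates $\Phi_3/\Phi_4$. Since $|H|>32$ we have $t\notin\Phi_4$, and it follows that $|H/\Phi_4|=64$. The involutions of $x_1\Phi$ lie in $x_1\gen{c_{12}}\Phi_3$. Conjugation by $x_2$ and $c_{23}$ shows that this set is one class modulo $\Phi_4$.

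It remains to prove $x_1\sim x_1z$ when $\Phi_4=\gen z\ne1$. The element $y_*^2$ inverts $t$, and it centralises $t$ by Lemma \ref{small}(ii). So $\Phi_3$ is a four-group, central in $\Phi$. If $u^4=1$, then $y^2y_*^2\in u^2\Phi_3$ is an involution and $\Phi$ is elementary abelian. Then $[c_{12},x_3]$ is a central involution with normal closure $\Phi_3$, which is absurd. So $u^4=z$, and $x_1^{u^2}=x_1z$.

\subsubsection{The other types $B$}
Now $|H|\le32$, so $M=\gen z$ with $z=y^2$. An entry of $T_2$ outside $L$ must be conjugate to some $x_iz$ with $x_iz\not\sim x_i$. At least one such entry exists.

If $B=[2^6]$, then $|H|=16$ and $H'=M$, so some $x_i$ is central, say $x_3$. Thus $G=\gen{x_1,x_2}\times\gen{x_3}=\D_4\times\Z_2$. The involutions outside $\Sigma_1$ are $x_3z$ and the conjugates of $x_1x_3$ and $x_2x_3$. These three classes give a basis of $V$, so each occurs twice in $T_2$.

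Otherwise $|H|=32$, $T_2$ has at most five entries, and $L/M=\Z_2\times\Z_4$. Renumber so that $v^2\in M$. All $x_i$ invert $u^2$, so $u^4=z$ would give $x_i\sim x_iz$ for every $i$. Hence $u^4=1$, and $\Phi=\gen{u^2,z}$ is a central four-group. If $v^2=z$, then $x_1\sim x_1z$, $x_3\sim x_3z$, and all elements of $v\Phi$ have square $z$. The nontrivial cosets left for $T_2$ are those of $x_2$, $x_1x_2$, $x_2x_3$. They form a basis of $V$, so six entries would be needed.

Hence $v^2=1$, and $G=\gen{x_1,x_3}\wr\gen{x_2}=\G(32)$. Now $x_2\sim x_2z$, so the involutions of $T_2$ lie in $\gen{x_1,x_3}\Phi$. Therefore $B=[2^2,4^2]$. The four entries span $V$ and add up to zero, so they lie in distinct cosets. Those of order $4$ lie in $x_2x_3\Phi$ and $x_1x_2\Phi$, and the others are conjugate to $x_1z$ and $x_3z$.

\subsection{The case: $A=[2^6]$}
Here $|H|\le8$ and $d\ge3$, so $H=\Z_2^3$. In the mixed case $\varphi^2=1$, so $\varphi$ fixes at least three nonzero vectors. Then $\Sigma_1$ contains at most two, and cannot generate $H$. So $S$ is unmixed and $B=[2^5]$.

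\subsection{The case: $A=[2^5]$}\label{22222}
Here $|H|=16\epsilon$, $d=3$ or $4$, and $\Phi=H'$.

\subsubsection{$d=3$ and $\Phi$ is cyclic}
The polar form of $q$ has a radical $\gen e$ of order $2$. Let $x$ be an involution whose image is not in $\gen e$. For some entry $x'$ of $T_1$, the element $(xx')^2$ generates $\Phi$. So $x\Phi$ is one conjugacy class.

If $q(e)\ne0$, then $q$ has exactly three nontrivial zeros. They must form a basis, so $T_1$ would need six entries. Hence $q$ descends to $V/\gen e$, where it has two nontrivial zeros. A system of type $[2^5]$ has two entries over each of them. Since it spans $V$, it occupies both cosets over one of them. A system of type $[2^2,4^2]$ also occupies both cosets over one of them: here $|\Phi|=2$, and its entries of order $4$, hence also its involutions, differ by $e$. So $T_1$ and $T_2$ contain conjugate involutions, against (\ref{disj}).

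\subsubsection{$d=3$ and $\Phi=\Z_2^2$}
Let $x_1,x_2,x_3$ be involutions generating $H$. If $[x_1,x_2]$ were not central, then $x_1,x_2$ would centralise $\Phi$ and $x_3$ would not. Then $[x_1,x_3]$ and $[x_2,x_3]$, being fixed by $x_3$, would be central, and $x_3$ would fix $[x_1,x_2]$ after all. So $\Phi$ is central.

The image of $T_1$ in $V$ is of one of two kinds. It may consist of $0$ and the four vectors outside a plane $U$. Or it consists of the three nonzero vectors of a plane $U$ and a repeated vector $p\notin U$. Since $q$ vanishes on these vectors, the preimage of $U$ is abelian in both cases. So each coset of $\Phi=H'$ outside this preimage is one conjugacy class. In the second case $q(p+u)=[p,u]\ne0$ for $0\ne u\in U$. Thus in both cases $\Sigma_1$ contains all involutions outside the preimage of $U$. But $T_2$, of type $[2^5]$, needs one of them.

\subsubsection{$d=4$}
Here $B=[2^5]$, and in the unmixed case $G=\Z_2^4$. In the mixed case $\Phi=\gen z$ has order $2$, and each noncentral coset is one class. A nondegenerate form on $\F_2^4$ has at most nine nontrivial zeros, while (\ref{disj}) would require ten. So the polar form has a two-dimensional radical.

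Let $n_1,n_2,n_3$ count the entries of $T_1$ in the three nontrivial classes modulo the radical. These numbers have the same parity. Evaluating $q$ on the sum of the entries shows that $n_1n_2+n_1n_3+n_2n_3$ is even. So they are $2,2,0$, and after braiding
\begin{equation}\label{T64}
T_1=[p,p\lambda,r,r\mu,\lambda\mu],\qquad H=\gen{p,r}\times\gen{\lambda,\mu}=\D_4\times\Z_2^2,\qquad z=[p,r].
\end{equation}

\subsection{The case: $A=B=[2^2,4^2]$}\label{2244}
Here $|H|=16\epsilon$. The group $\Phi$ is not cyclic, since it contains involutions from both $\Sigma_i$.

\subsubsection{$d=3$}
Then $S$ is mixed, and $\Phi$ is a central four-group by Lemma \ref{small}(iii). Let $T_1=[x_1,x_2,y_1,y_2]$. The automorphism $\varphi$ exchanges $s=y_1^2=y_2^2$ with another involution $s'$ of $\Phi$, and it fixes $c=ss'$. The entries of $T_1$ fill the complement of a plane $U\subset V$. The vectors $\varphi(y_1),\varphi(y_2)$ have $q=s'$, so they lie in $U$. The values of a quadratic map on $\F_2^3$ add up to zero, so $q$ vanishes on the third nonzero vector of $U$.

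Thus $q$ has three nontrivial zeros and omits the value $c$. The fixed space of $\varphi$ in $V$ has dimension at least $2$ and consists of zeros of $q$. So it is $\gen{x_1,x_2}$, and its preimage is abelian. This preimage contains $\tau$, whence $\varphi^2(x_1)=x_1$. On the other hand $q(x_1+y_1)=s'$ gives $[x_1,y_1]=c$. By (\ref{disj}), $\varphi(x_1)$ is then $x_1s$ or $x_1s'$, and $\varphi^2(x_1)=x_1c$. This is a contradiction.

\subsubsection{$d=2$}
Each system contains an involution outside $\Phi$. All such involutions lie in one coset, by Lemma \ref{small}(i). So $T_1$ has entries $x,y$ of orders $2,4$ which generate $H$. In the notation of Lemma \ref{eucl} we have $|K|=4\epsilon$, and $T_2$ meets $y\Phi\cup w\Phi$.

If $K=\Z_2^3$, the involutions in $x\Phi$ are the four conjugates of $x$. If $K=\D_4$, then $w^4$ generates $K'=M$. By Lemma \ref{eucl}(i), the elements of $w\Phi$ then have order $8$, and those of $y\Phi$ have squares conjugate to $y^2$. Both cases contradict (\ref{disj}).

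So $K=\Z_2^2$ and $G=\G(16)$. Put $c=[x,y]$. The elements of $y\Phi$ have square $y^2$, those of $w\Phi$ have square $y^2c$, and $x\Phi$ consists of two classes of involutions. Hence $T_1$ has two entries in each of $x\gen c$ and $y\Phi$, and $T_2$ has two in each of $xy^2\gen c$ and $w\Phi$. \qed

\section{Moduli spaces}\label{moduli}

By Section \ref{basics}, it remains to show that the data found above exist and to count their classes. The genera and dimensions are then read off from the types.

\subsection{The unmixed case: $G$ is abelian}

\emph{$G=\Z_2^3$.} The system of length five consists of the nonzero vectors of a plane and a repeated vector. The other system must consist of the three remaining vectors, each taken twice.

\emph{$G=\Z_2^4$.} We have $T_1=[e_1,\dots,e_5]$ with the single relation $\sum e_i=0$. The other nonzero vectors are the sums $e_i+e_j$, which we view as the edges of a complete graph. Five edges form a system exactly when they form a pentagon, and $\Sy_5$ permutes the pentagons transitively.

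\emph{$G=\Z_3^2$.} Each system uses two lines. So $T_1=[\pm e_1,\pm e_2]$ and $T_2=[\pm(e_1+e_2),\pm(e_1-e_2)]$.

\emph{$G=\Z_5^2$.} If $T_1=[e_1,e_2,e_3]$, the three unused lines are spanned by $d_i=e_i-e_{i+1}$. So $T_2=k[d_1,d_2,d_3]$ with $k\in\F_5^*$. Permuting the $e_i$ changes $k$ by the sign of the permutation, so there are two classes of ordered pairs. Since $d_i-d_{i+1}=2e_{i+1}$, exchanging the systems replaces $k$ by $(2k)^{-1}$. This interchanges the two classes, and $N=1$.

\subsection{The unmixed case: $G=\D_4\times\Z_2$, $\G(32)$, $\G(16)$}

For the first two groups, Section \ref{2224} determines $G$ together with $T_1$, and it locates the entries of $T_2$. The moves (B1) bring $T_2$ to the respective forms
\[[x_3z,\,x_3z,\,x_1x_3,\,x_1x_3,\,x_2x_3,\,x_2x_3],\qquad[x_1z,\,x_3z,\,x_3x_2,\,x_2x_1].\]
For $\G(16)$, Section \ref{2244} and (B1) give $T_1=[x,x,y,y^{-1}]$ and $T_2=[xy^2,xy^2,w,w^{-1}]$. All three pairs satisfy (\ref{disj}), so $N=1$.

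\subsection{The unmixed case: $G=\Sy_4$, $\Sy_4\times\Z_2$}

A generating pair of $4$-cycles in $\Sy_4$ is unique up to conjugation, and it gives the system of type $[3,4,4]$. Condition (\ref{disj}) says that the other system consists of transpositions. So $N=1$ by (B2).

The group $\Sy_4\times\Z_2$ is obtained from $\T(2,4,6)$ by making $w^3$ central, so its system of type $[2,4,6]$ is unique up to automorphisms. In the model of Section \ref{cube}, the involutions it leaves free are the reflections of the cube. The other system is therefore $[t_1,\dots,t_4,s,s']$, with odd reflections $t_i$ and coordinate reflections $s,s'$.

Moving $s$ past $t_j,\dots,t_4$ and back conjugates $s$ by $t_j\cdots t_4$, and it preserves the permutations of the axes induced by the $t_i$. These permutations generate $\Sy_3$, so we can arrange $s=s'$. By (B2) the $t_i$ then generate a subgroup $\Sy_3$ of the tetrahedral group, and they can be put in a standard form. Finally, the pair $s,s$ can be conjugated by this $\Sy_3$ without changing the $t_i$. The resulting tuple generates $G$, so $N=1$.

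\subsection{The unmixed case: $G=\Al_5$}

The orders in the two types are coprime, so (\ref{disj}) is automatic.

\emph{Triples.} Each of the three triples exists and is unique up to $\Sy_5$. For $[3,3,5]$, the two $3$-cycles must share exactly one letter. For the others, fix $\gamma=(12345)$ and consider orbits under conjugation by $\gamma$. The involutions form three orbits, whose products with $\gamma$ have orders $2,3,5$. The $3$-cycles form four orbits, two of which give products of order $5$. Hence, of the four orbits of $5$-cycles outside $\gen\gamma$, exactly one gives a product of order $5$.

The $5$-cycles $\gamma$ and $(13)(24)\gamma$ are not conjugate in $\Al_5$. So a braid exchanging the two entries of order $5$ shows that the systems of type $[2,5,5]$ even form one braid orbit. It now suffices to find one class of type $[3^4]$ up to braids and $\Sy_5$, and one braid orbit of each of the types $[2^3,3]$ and $[2^5]$.

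\emph{Type $[3^4]$.} Some two entries share exactly one letter. Otherwise all four would contain the same two letters, and each of the other three letters would have to occur twice. So we may assume $h_1h_2=\gamma=(h_3h_4)^{-1}$. The five factorisations of $\gamma^{\pm1}$ into two $3$-cycles are permuted transitively by conjugation with $\gamma$, which is the full twist of the two strands. So there is one class.

\emph{Type $[2^3,3]$.} An element of order $n>1$ has $n$ factorisations into two involutions, and these form one braid orbit. So the orbit of a system is determined by $[h_1h_2,h_3,h_4]$, a triple of type $[n,2,3]$ with $n=2,3$ or $5$. This triple generates $\Sy_3$, $\Al_4$ or $\Al_5$, and it is unique up to $\Sy_5$. For $n=2$ it commutes with a transposition, so the systems with $n=2$ lie in a single braid orbit, stable under $\Sy_5$. This orbit contains the system with
\[h_1=(12)(34),\qquad h_2=(13)(24),\qquad h_3=(14)(25).\]
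Here $h_2h_3$ has order $5$ and $h_1h_2^{h_3}$ has order $3$. So the orbit also contains systems with $n=3$ and $n=5$, and hence all systems.

\emph{Type $[2^5]$.} Some two entries have a product of order $3$ or $5$. In the second case they generate a group $\D_5$, and braiding them produces each of its five involutions. Every transposition is a factor of one of these five. So an entry outside $\D_5$ has a product of order $3$ with one of them. We may thus assume that $h_4h_5$ has order $3$. Then $h_1,h_2,h_3$ generate $\Al_5$, since a product of three involutions in $\Sy_3$ has order $2$. So the systems arise from those of type $[2^3,3]$ by factorising the last entry, and they form one orbit.

\subsection{The mixed case: $H=\D_4\times\Z_2^2$}\label{m64}

We use (\ref{T64}). The noncentral involutions form the two sets $pZ(H)$ and $rZ(H)$. The set $\Sigma_1$ contains half of each, so $\Sigma_2$ contains the other halves. If $\varphi$ exchanged the two sets, it would exchange $\lambda$ and $\mu$ modulo $z$. As $\varphi^2$ is trivial on the centre, $\varphi$ would then fix $\lambda\mu\in\Sigma_1$.

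So $\varphi$ preserves both sets and fixes $\lambda,\mu$ modulo $z$. Since it moves $\lambda\mu$, we may assume by symmetry that $\varphi(\lambda)=\lambda$ and $\varphi(\mu)=\mu z$. Changing $g$ within $gH$, we get $\varphi(p)=p\mu\lambda^i$ and $\varphi(r)=r\lambda\mu^j$. Then $\varphi^2(p)=pz$ and $\varphi^2(r)=rz^j$, so $\tau\in p^jrZ(H)$. The condition $\varphi(\tau)=\tau$ gives $i=j=1$ and $\tau\in pr\gen{\lambda,z}$. Replacing $g$ by $g\mu$ multiplies $\tau$ by $z$, and a braid exchanges $p$ with $p\lambda$. So we reach the single normal form
\begin{equation}\label{G64}
p^g=p\lambda\mu,\quad r^g=r\lambda\mu,\quad\lambda^g=\lambda,\quad\mu^g=\mu z,\quad g^2=pr .
\end{equation}
These relations define an extension satisfying (\ref{disj}). All elements outside $H$ have their squares in $prZ(H)$, so none is an involution. Hence $N=1$.

\subsection{The mixed case: $H=H_0$}\label{m256}

\begin{prop}
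There are four components with $H=H_0$. Three of them have the same group $G$, and the fourth has a different one.
\end{prop}
\begin{proof}
All elements outside $\Phi$ have order $4$, so ${\rm Aut}(H)$ acts simply transitively on the systems of length three. Fix $T_1=[x_1,x_2,x_3]$, with indices modulo $3$. Its braid orbit is its orbit under a subgroup $R\subset{\rm Aut}(H)$ preserving $\Sigma_1$. Pure braids act on triples by conjugation, so $R/{\rm Inn}(H)=\Sy_3={\rm GL}(V)$. We must count the $R$-orbits of extensions $G$ of $H$ which give a free action.

\emph{Step 1: $\varphi$ is trivial on $V$.} Consider an automorphism $\psi(x_i)=x_if_i$ with $f_i\in\Phi$. Then $\sum f_i\in Z$ and $\psi(s_i)=s_i+[x_i,f_i]$. The class of $s_i$ is $s_i+\gen{t_i}$. Hence $\Sigma_1\cap\psi(\Sigma_1)=\{1\}$ if and only if
\[[x_i,f_i]=t_{i+\eta_i}\quad\text{with }\eta_i=\pm1\qquad(i=1,2,3).\]
The three signs determine the $f_i$ modulo $Z$, and conversely. Since $[x_i,x_j]\equiv s_1+s_2+s_3$ for $i\neq j$, composing $\psi$ with conjugation by $x_j$ changes the two signs $\eta_i$ with $i\ne j$. So $\eta(\psi)=\eta_1\eta_2\eta_3$ depends only on the outer class of $\psi$. We have $\eta(\psi^{-1})=\eta(\psi)$, while $\eta(\rho\psi\rho^{-1})=-\eta(\psi)$ for odd $\rho\in R$.

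If $\varphi$ were nontrivial on $V$, we could write $\varphi=\psi\rho$ with such $\psi$ and $\rho$. Both $\varphi^2$ and $\rho^2$ are inner, so $\rho\psi\rho^{-1}$ and $\psi^{-1}$ would have the same outer class. This is impossible.

\emph{Step 2: the four components.} Using $R$ and changing $g$, we make all signs of $\varphi$ positive. This determines $g$ modulo $\Phi$. Then $\varphi^2(x_i)=x_it_i$, which is conjugation by $s_1s_2s_3$. Therefore
\begin{equation}\label{G256}
x_i^g=x_{i+1}^2x_i^{-1}\zeta_i,\qquad g^2=x_1^2x_2^2x_3^2\,\zeta_0,\qquad\zeta_0,\dots,\zeta_3\in Z,\quad\zeta_1+\zeta_2+\zeta_3=0 .
\end{equation}
Conversely, every such choice defines an extension satisfying (\ref{disj}). It has no involution outside $H$, because modulo $Z$ we have $g^2\equiv s_1+s_2+s_3$ and $(gx_i)^2\equiv s_i+s_{i-1}$.

View $\zeta\colon t_i\mapsto\zeta_i$ as an endomorphism of $Z=\F_2^2$. Replacing $g$ by $gf$ with $f\in\Phi$ adds the map $t_i\mapsto[x_i,f]$ to $\zeta$. This identifies $\Phi/Z$ with the endomorphisms of trace zero, and $f\in Z$ changes nothing. So there are eight extensions: either $\zeta=0$ or $\zeta_i=t_{i+1}$, and $\zeta_0$ is arbitrary. The remaining symmetry $x_i\mapsto x_{i+1}$ preserves both choices of $\zeta$ and permutes the nonzero $\zeta_0$. So there are four orbits.

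\emph{Step 3: the two groups.} Let $X$ be the set of isomorphism classes of the groups (\ref{G256}), each marked by the basis $g,x_1,x_2$ of $G/\Phi$. By Step 2, $|X|\le8$.

The trace of $\zeta$ is well defined on $X$. Indeed, replacing $x_i$ by $x_if_i$ adds $[g,f_i]+[x_i,f_i]+[x_{i+1},f_{i+1}]$ to $\zeta_i$. By linearity and cyclic symmetry we may take $f_i\equiv k_is_1$ with $\sum k_i=0$. Then $\zeta_1$ changes by $k_2t_1+k_1t_2$ and $\zeta_2$ by $k_1t_1+k_2t_2$, so the trace is unchanged.

With indices modulo $7$, put
\[(a_0,\dots,a_6)=\bigl(g,\ x_1,\ x_2,\ (gx_1)^{-1},\ x_3,\ (gx_3)^{-1},\ (gx_2)^{-1}\bigr).\]
Modulo $Z$ their squares are $s_1+s_2+s_3$, $s_1$, $s_2$, $s_1+s_3$, $s_3$, $s_2+s_3$, $s_1+s_2$. From (\ref{H0}) and $[g,s_i]=t_{i+1}$ we read off, for all $n$,
\[a_na_{n+1}a_{n+3}\in\Phi,\quad a_n^2a_{n+2}^2a_{n+3}^2\in Z,\quad[a_n,a_{n+1}^2]=t_2,\quad[a_n,a_{n+2}^2]=t_3 .\]
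So the shift $n\mapsto n+1$ respects both the squaring map $G/\Phi\to\Phi/Z$ and the commutator pairing $G/\Phi\times\Phi/Z\to Z$. Hence $\gen{a_2,a_3}\cong H_0$, and $(g',x_1',x_2')=(a_1,a_2,a_3)$ again satisfies relations (\ref{G256}), with some parameters $\zeta_i'$. This defines an action of $\Z_7$ on $X$.

By (\ref{G256}) we have $gx_ig=x_{i+2}x_{i+1}^{-1}\zeta_0\zeta_i$. So all parameters vanish if and only if $a_na_{n+1}a_{n+3}=1$ for all $n$. The corresponding point $o\in X$ is therefore fixed by the shift.

The action is not trivial. To see this, start from $o$ and replace $g$ by $gj$, where $j$ is a new central element with $j^2=t_1$. This gives the group with $\zeta=0$ and $\zeta_0=t_1$. The words defining $\zeta_1'$ and $\zeta_2'$ have exponent sums $2$ and $0$ modulo $4$ in $g$. So $\zeta_1'=t_1$ and $\zeta_2'=0$, and the shift has changed the trace.

Thus $X$ consists of $o$ and one orbit of length $7$, and the three components other than that of $o$ have isomorphic groups. Finally, a marking is determined by a maximal subgroup $H$ and an ordering of $V\setminus\{0\}$ with $\eta=1$, so there are at most $21$ markings. For the group of $o$ they are permuted transitively by its automorphisms of orders $7$ and $3$. So this group occurs at no other point of $X$.
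\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Concrete models}\label{models}

We collect the groups named in the table. The letters $g_i$ denote the generators in the polycyclic presentations of \cite{BCG}.

\begin{itemize}
\item $\G(16)=\Z_2^2\rtimes\Z_4$, where the generator $y$ of $\Z_4$ exchanges the basis $x,x^y$. Take $y=g_1$ and $x=g_2$.
\item $\G(32)=\Z_2^2\wr\Z_2$. Take $(x_1,x_2,x_3)=(g_2,g_1,g_3)$.
\item $\G(64)$ is the extension (\ref{G64}) of $\D_4\times\Z_2^2$. By uniqueness it gives the family of \cite{Fra}.
\item $\G(256,1)$ and $\G(256,2)$ are the extensions of $H_0$ with
\[x_i^g=x_{i+1}^2x_i^{-1},\qquad g^2=x_1^2x_2^2x_3^2\,\zeta_0,\]
where $\zeta_0=t_2$ for the first group and $\zeta_0$ is trivial for the second. Take $x_1=g_3$, $x_2=g_2$ and $g=g_1g_3^{-1}$. Both presentations give
\[x_1^g=g_3g_5g_7=x_2^2x_1^{-1},\quad x_2^g=g_2g_4g_6g_8=x_3^2x_2^{-1},\quad x_1^2x_2^2x_3^2=g_6g_7,\quad t_2=g_7,\]
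while $g^2=g_6$ in the first and $g^2=g_6g_7$ in the second. So $\G(256,2)$ is the group of the point $o$ and carries one component, and $\G(256,1)$ carries the other three.
\end{itemize}

\end{document}
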